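\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumptions}[theorem]{Assumptions}

\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\,\textnormal{d}}

\title{A short proof of the approximation by amplitude equations for SPDEs with fractional additive noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider SPDEs with a cubic nonlinearity near a change of stability, forced by additive fractional noise with Hurst parameter $H\in(0,1)$. Bl\"omker and Neam\c{t}u showed that the solution is approximated by the solution of an amplitude equation plus a fast Ornstein-Uhlenbeck process. We give a short and elementary proof of their theorem. The averaging of the fast process is reduced to the bisection of an ordinary integral, and the error is then controlled by one energy estimate in finite dimensions. The same argument yields almost the order $\min\{3,1+4H\}$. This is optimal, and for $H<\frac12$ it improves the known order $\frac{1+H}{1-H}$.
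\end{abstract}

\section{Introduction}

The purpose of this note is to give a simple proof of the approximation theorem of Bl\"omker and Neam\c{t}u \cite[Theorem 4.15]{BN22}. It concerns SPDEs of the form
\begin{equation}\label{spde}
\begin{cases}
\dd u=(Lu+\eps^2Au+\cF(u))\dd t+\eps^{2H+1}\dd W(t)\\
u(0)=u_0
\end{cases}
\end{equation}
in a Hilbert space $X$. The operator $L$ has a finite-dimensional kernel $\cN$ and is stable on its complement, $A$ is a linear perturbation, $\cF$ is cubic, and $W$ is a trace-class fractional Brownian motion with Hurst parameter $H\in(0,1)$. Typical examples are the Allen-Cahn and Swift-Hohenberg equations on bounded domains near their first instability.

The theorem states that, for times of order $\eps^{-2}$,
\[
u(t)\approx\eps a(\eps^2t)+\eps^{2H+1}\psi_s(t),
\]
where $a$ solves an SDE in $\cN$ and $\psi_s$ is a fractional Ornstein-Uhlenbeck process. On an explicit set of large probability, which depends on a small $\kappa>0$, the error is bounded by a constant times
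\[
\begin{array}{l|c|c}
 & H>\frac12 & H\le\frac12\\[2pt] \hline
\text{in \cite{BN22}}\rule{0pt}{16pt} & \eps^{3-18\kappa} & \eps^{\frac{1+H}{1-H}-23\kappa}\\[4pt]
\text{in Theorem \ref{approx} below} & \eps^{3-7\kappa} & \eps^{1+4H-13\kappa}
\end{array}
\]
We work with the same approximation and the same set, and add no assumption. Since $\frac{1+H}{1-H}\le1+4H$ for $H\le\frac12$, the second row implies the first.

The difficulty is to average the fast process $\psi_s$ against a slow coefficient which is only H\"older continuous. In \cite{BN22} this is done with a Young integral, two H\"older estimates for semigroup convolutions and an interpolation between them. The resulting bound on the residual is then transferred to the error through a non-autonomous evolution family. We replace these steps by two observations.
\begin{itemize}
\item[1)] The integral of $\psi_s$ over a short interval is small because $\psi_s$ is bounded. Over a long interval it can be read off from the equation for $\psi_s$, by applying $L^{-1}$. These two bounds and one bisection give the whole averaging result (Lemma \ref{averaging}).
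\item[2)] The slow part of the exact solution satisfies the amplitude equation up to an additive remainder. The drift of that equation is one-sided Lipschitz, so a uniform bound on the remainder is all that Gronwall's lemma needs.
\end{itemize}

The case $H=\frac12$ goes back to Bl\"omker and Hairer \cite{BH04}. A shorter argument for fractional noise, based on energy estimates as in \cite{BN23}, was given by Blessing and Bl\"omker \cite[Section 5]{BB25} for a one-dimensional kernel and a monotone nonlinearity. It involves no averaging and reaches almost the order $\min\{2,1+2H\}$, so it does not resolve the term $\eps^{2H+1}\psi_s$. We know of no proof of the full theorem other than the one in \cite{BN22}.

The tools we use are known. The idea of treating the term linear in $\psi_s$ by an estimate of Young type \cite{Young} is taken from \cite{BN22}. The bisection is the standard proof of the Young-Lo\`eve inequality in the style of Davie \cite{Davie}, see \cite[Chapter 6]{FV}, and we give it in full. Subtracting an integrated remainder before an energy estimate is familiar from amplitude equations with Wiener noise \cite{BM13,FB20}. Our contribution is the bound \eqref{increment} and the short route to the theorem which it opens.

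The note is organized as follows. Section \ref{s:fbm} recalls what we need about the noise, and Section \ref{s:assumptions} lists the assumptions and passes to the slow time-scale. The complete proof is in Section \ref{s:main}. The appendix, which is not used in that proof, verifies that the set in the theorem has large probability.

\section{Fractional Brownian motion}\label{s:fbm}

Let $X$ be a real separable Hilbert space with norm $\|\cdot\|$ and scalar product $\langle\cdot,\cdot\rangle$. For a function $f$ on an interval we write
\[
[f]_\beta=\sup_{S<T}\frac{\|f(T)-f(S)\|}{(T-S)^\beta},\qquad \|f\|_{C^\beta}=\sup_T\|f(T)\|+[f]_\beta .
\]

\begin{definition}
A trace-class fractional Brownian motion with Hurst parameter $H\in(0,1)$ is a continuous centered Gaussian process $W$ in $X$ such that, for a non-negative self-adjoint operator $Q$ of trace class,
\[
\mathbb{E}\langle W(t),p\rangle\langle W(s),q\rangle=\tfrac12\big(t^{2H}+s^{2H}-|t-s|^{2H}\big)\langle Qp,q\rangle
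\quad\text{for } s,t\ge0,\ p,q\in X.
\]
\end{definition}

By self-similarity, the process
\[
B(T):=\eps^{2H}W(\eps^{-2}T)
\]
has the same law as $W$. By Kolmogorov's criterion, $\|W\|_{C^\beta}$ has finite moments of all orders on every bounded interval, for all $\beta<H$.

Let $L$ generate an analytic $C_0$-semigroup. As in \cite[proof of Lemma 4.13]{BN22}, the stochastic convolution is evaluated pathwise through integration by parts:
\begin{equation}\label{WL}
W_L(t)=\int_0^te^{(t-\tau)L}\dd W(\tau)=W(t)+LV(t),\qquad V(t):=\int_0^te^{(t-\tau)L}W(\tau)\dd\tau .
\end{equation}
For a H\"older continuous forcing $W$, the function $V$ is continuously differentiable, takes values in the domain of $L$, and solves $V'=LV+W$ \cite[Section 4.3]{Pazy}. Hence $W_L=V'$ is continuous and satisfies the integrated equation
\begin{equation}\label{weak}
W_L(t)=L\int_0^tW_L(\tau)\dd\tau+W(t).
\end{equation}

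\section{Notations and assumptions}\label{s:assumptions}

The following hypotheses are contained in those of \cite[Section 3]{BN22}. We omit the ones that we do not use.

\begin{assumptions}[Linear operator]\label{ass:L}
The operator $L$ generates an analytic $C_0$-semigroup on $X$, and $\cN=\ker L$ is finite-dimensional. The orthogonal projections $P_c$ onto $\cN$ and $P_s$ onto $\cS=\cN^\perp$ commute with $L$, and $\|e^{tL}P_s\|_{\cL(X)}\le Me^{-\mu t}$ for some $M,\mu>0$ and all $t\geq 0$.
\end{assumptions}

Thus $L$ has a bounded inverse $L_s^{-1}$ on $\cS$. Let $X^{-\alpha}$, $\alpha\in[0,1)$, be the fractional power spaces of $\mathrm{Id}-L$. Then $P_c$ is bounded from $X^{-\alpha}$ to $\cN$, and the usual smoothing estimates read
\begin{equation}\label{smoothing}
\|e^{tL}P_s\|_{\cL(X^{-\alpha},X)}\le Ct^{-\alpha}e^{-\mu t/2},\qquad
\|Le^{tL}\|_{\cL(X)}\le Ct^{-1}e^{-\mu t/2}.
\end{equation}
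An index $c$ or $s$ on a map denotes composition with $P_c$ or $P_s$.

\begin{assumptions}[Drift]\label{ass:F}
For some $\alpha\in[0,1)$, the map $A:X\to X^{-\alpha}$ is linear and bounded, and $\cF:X^3\to X^{-\alpha}$ is trilinear, symmetric and bounded. We write $\cF(u)=\cF(u,u,u)$. There are $\eta,C_\eta>0$ such that for all $p,w\in\cN$
\begin{align}
\langle\cF_c(p,p,w),w\rangle&\le0,\label{sign}\\
\langle\cF_c(p+w),w\rangle&\le C_\eta\|p\|^4-\eta\|w\|^4.\label{coercive}
\end{align}
\end{assumptions}

\begin{assumptions}[Noise]\label{ass:W}
The process $W$ is a trace-class fractional Brownian motion in $X$ with Hurst parameter $H\in(0,1)$.
\end{assumptions}

Put $G(v):=Av+\cF(v)$. As $G$ is a cubic polynomial, we have for $R\ge1$ and all $v\in X$ with $\|v\|\le R$
\begin{equation}\label{poly}
\|G(v)\|_{X^{-\alpha}}\le CR^3,\qquad\|DG_c(v)\|\le CR^2,\qquad\|D^2G_c(v)\|\le CR .
\end{equation}
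Integrating $DG_c(p)w=A_cw+3\cF_c(p,p,w)$ along a segment and using \eqref{sign} gives
\begin{equation}\label{onesided}
\langle G_c(p+w)-G_c(p),w\rangle\le\|A_c\|\,\|w\|^2\qquad\text{for all }p,w\in\cN .
\end{equation}

\begin{definition}[Mild solution]
A maximal mild solution of \eqref{spde} is a continuous process $u:[0,t^\star)\to X$ with
\begin{equation}\label{mild}
u(t)=e^{tL}u_0+\int_0^te^{(t-\tau)L}\big[\eps^2Au(\tau)+\cF(u(\tau))\big]\dd\tau+\eps^{2H+1}W_L(t),
\end{equation}
such that $t^\star=\infty$ or $\|u(t)\|\to\infty$ as $t\nearrow t^\star$.
\end{definition}

\paragraph{The approximation.}
Let $b=P_cB$. The amplitude equation and the Ornstein-Uhlenbeck process are
\begin{align}
a(T)&=a(0)+\int_0^TG_c(a(S))\dd S+b(T),& a(0)&=\eps^{-1}P_cu_0,\label{amplitude}\\
\psi_s(t)&=e^{tL}\psi_s(0)+P_sW_L(t),& \psi_s(0)&=\eps^{-2H-1}P_su_0,\label{ou}
\end{align}
and the approximation is
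\[
\psi(t):=\eps a(\eps^2t)+\eps^{2H+1}\psi_s(t).
\]
On the slow time-scale $T=\eps^2t$ we set
\[
v(T):=\eps^{-1}u(\eps^{-2}T),\qquad z(T):=\eps^{2H}\psi_s(\eps^{-2}T).
\]
Projecting \eqref{mild} onto $\cN$ and $\cS$ yields the exact decomposition $v=x+y+z$, where
\begin{equation}\label{xy}
\begin{aligned}
x(T)&=P_cv(T)=a(0)+\int_0^TG_c(v(S))\dd S+b(T),\\
y(T)&=\int_0^Te^{(T-S)\eps^{-2}L}G_s(v(S))\dd S .
\end{aligned}
\end{equation}
Therefore the error is
\begin{equation}\label{error}
(u-\psi)(\eps^{-2}T)=\eps\,(x-a+y)(T).
\end{equation}
Finally, \eqref{weak} and \eqref{ou} give $\psi_s(t)=\psi_s(0)+L\int_0^t\psi_s(\tau)\dd\tau+P_sW(t)$. After rescaling and applying $L_s^{-1}$, this becomes
\begin{equation}\label{primitive}
\int_S^Tz(r)\dd r=\eps^2L_s^{-1}\big[z(T)-z(S)-P_s(B(T)-B(S))\big].
\end{equation}

\section{Statement and proof of the main result}\label{s:main}

Fix $T_0>0$ and $0<\kappa<H/4$, a restriction on $\kappa$ which is also made in the proof in \cite{BN22}. Let $\eps\in(0,1]$. The next definition is \cite[Definition 4.8]{BN22}.

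\begin{definition}[Set of large probability]\label{def:Omega}
Choose any $\beta\in(\frac12,H)$ if $H>\frac12$, and let $\beta=H-\kappa$ if $H\le\frac12$. With $K:=\eps^{-\kappa}$, let $\tilde\Omega_\eps$ be the set on which
\[
\sup_{t\le T_0\eps^{-2}}\|P_sW_L(t)\|\le K,\quad\|B\|_{C^\beta([0,T_0];X)}\le K,\quad\|\psi_s(0)\|\le K,\quad\|a(0)\|\le K .
\]
\end{definition}

From now on we fix $\omega\in\tilde\Omega_\eps$, and the argument is deterministic. Constants may depend on $L,A,\cF,H,\beta,\kappa$ and $T_0$, but not on $\eps$, $\omega$ or $u_0$. The same holds for the meaning of ``$\eps$ small''. By \eqref{ou},
\begin{equation}\label{zbound}
\sup_{T\le T_0}\|z(T)\|\le CK\eps^{2H}.
\end{equation}

We treat both ranges of $H$ together by setting
\[
(\theta,\gamma):=
\begin{cases}
(\beta,\ 2)&\text{if }H>\frac12,\\
(1-H+2\kappa,\ 4H-6\kappa)&\text{if }H\le\frac12 .
\end{cases}
\]
In both cases
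\begin{equation}\label{exponents}
\beta\le\theta\le1,\qquad\beta+\theta>1,\qquad\gamma=2+2\beta-2\theta,\qquad7\kappa<\gamma\le\min\{2,4H\}.
\end{equation}

\begin{lemma}[Bound on $a$]\label{lemma:a}
The solution of \eqref{amplitude} exists on $[0,T_0]$ and satisfies $\|a(T)\|\le C_aK$ there, for a constant $C_a$.
\end{lemma}

\begin{proof}
The function $c=a-b$ solves $\partial_Tc=G_c(b+c)$ with $\|c(0)\|\le K$. Since $\|b\|\le K$ and $K\ge1$, condition \eqref{coercive} gives
\[
\tfrac12\partial_T\|c\|^2\le C(K^4+\|c\|^2)-\eta\|c\|^4 .
\]
The right-hand side is negative for $\|c\|\ge C_1K$, if $C_1\ge1$ is large enough. Hence $\|c\|\le C_1K$, and we can take $C_a=C_1+1$.
\end{proof}

\paragraph{Averaging.}
The next lemma is the only place where the oscillation of $z$ is used.

\begin{lemma}\label{averaging}
For $T_1\in(0,T_0]$ and $g\in C^\beta([0,T_1];\cL(X,\cN))$ we have
\[
\sup_{T\le T_1}\Big\|\int_0^Tg(r)z(r)\dd r\Big\|\le CK\eps^\gamma\,\|g\|_{C^\beta}.
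\]
\end{lemma}

\begin{proof}
Let $0\le S<T\le T_1$ and $h=T-S$, and note that $\eps^{2H}\le\eps^{2\beta}$. If $h\le\eps^2$, then \eqref{zbound} bounds $\|\int_S^Tz\|$ by $CK\eps^{2\beta}h$. If $h\ge\eps^2$, then \eqref{primitive} and \eqref{zbound} bound it by $CK\eps^2(\eps^{2\beta}+h^\beta)\le CK\eps^2h^\beta$. As $\beta\le\theta\le1$ and $\gamma=2+2\beta-2\theta$, both cases give
\begin{equation}\label{increment}
\Big\|\int_S^Tz(r)\dd r\Big\|\le CK\eps^\gamma(T-S)^\theta .
\end{equation}
Now put
\[
J(S,T):=\int_S^T\big(g(r)-g(S)\big)z(r)\dd r,\qquad
m:=\sup_{0\le S<T\le T_1}\frac{\|J(S,T)\|}{(T-S)^{\beta+\theta}} .
\]
The number $m$ is finite, because $z$ is bounded and $\theta\le1$. For the midpoint $U$ of $[S,T]$ we have
\[
J(S,T)=J(S,U)+J(U,T)+\big(g(U)-g(S)\big)\int_U^Tz(r)\dd r .
\]
By \eqref{increment} this implies $m\le2^{1-\beta-\theta}m+CK\eps^\gamma[g]_\beta$. Since $\beta+\theta>1$, we get $m\le CK\eps^\gamma[g]_\beta$. The claim follows from $\int_0^Tgz=g(0)\int_0^Tz+J(0,T)$ and \eqref{increment}.
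\end{proof}

\paragraph{Approximation.}
We can now prove the theorem.

\begin{theorem}\label{approx}
Let Assumptions \ref{ass:L}--\ref{ass:W} hold and let $u$ be the maximal mild solution of \eqref{spde}. There is a constant $C$ such that, for all sufficiently small $\eps>0$, we have on $\tilde\Omega_\eps$ that $t^\star>T_0\eps^{-2}$ and
\[
\sup_{t\in[0,T_0\eps^{-2}]}\|u(t)-\psi(t)\|\le
\begin{cases}
C\eps^{3-7\kappa}&\text{if }H>\frac12,\\
C\eps^{1+4H-13\kappa}&\text{if }H\le\frac12 .
\end{cases}
\]
\end{theorem}

\begin{proof}
Both bounds equal $C\eps K^7\eps^\gamma$. By \eqref{exponents}, both $K^7\eps^\gamma$ and $K\eps^{2H}$ tend to $0$ as $\eps\to0$.

Call $T_1\in(0,T_0]$ \emph{admissible} if $v$ exists on $[0,T_1]$ and satisfies $\|v\|\le C_aK+1$ there. For small $\eps$ such times exist, since $v(0)=a(0)+z(0)$. In Steps 1--3 we work on $[0,T_1]$ for an admissible $T_1$, with constants independent of $T_1$. There $v$, $x=P_cv$ and $x+z$ lie in a ball of radius $CK$, so \eqref{poly} applies with $R=CK$.

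\medskip\noindent\emph{Step 1: direct bounds.}
Inserting $\|G(v)\|_{X^{-\alpha}}\le CK^3$ into \eqref{xy}, and using \eqref{smoothing} and $[b]_\beta\le K$, we obtain
\begin{equation}\label{direct}
\|y\|\le CK^3\eps^2,\qquad[x]_\beta\le CK^3 .
\end{equation}

\noindent\emph{Step 2: the remainder.}
By \eqref{xy}, the function $x$ solves the amplitude equation up to the remainder
\[
\rho(T):=\int_0^T\big[G_c(v(S))-G_c(x(S))\big]\dd S .
\]
Let $g=DG_c(x)$. We remove $y$ from $v=x+z+y$ by the mean value inequality, and then apply Taylor's formula at $x$. With \eqref{poly}, \eqref{zbound} and \eqref{direct} this gives
\[
\|G_c(v)-G_c(x)-gz\|\le CK^2\|y\|+CK\|z\|^2\le CK^5(\eps^2+\eps^{4H}).
\]
Moreover $\|g\|_{C^\beta}\le CK^2+CK[x]_\beta\le CK^4$. Lemma \ref{averaging} and $\gamma\le\min\{2,4H\}$ therefore yield
\begin{equation}\label{rho}
\|\rho\|\le CK^5\eps^\gamma .
\end{equation}
In particular $\|\rho\|\le1$ for small $\eps$.

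\medskip\noindent\emph{Step 3: comparison with $a$.}
The noise cancels in $w:=x-a-\rho$. Indeed, $w(0)=0$ and, since $a+w=x-\rho$,
\[
\partial_Tw=G_c(x)-G_c(a)=\big[G_c(a+w)-G_c(a)\big]+\big[G_c(x)-G_c(x-\rho)\big].
\]
The last bracket has norm at most $CK^2\|\rho\|\le CK^7\eps^\gamma$. Hence, by \eqref{onesided},
\[
\tfrac12\partial_T\|w\|^2\le\|A_c\|\,\|w\|^2+CK^7\eps^\gamma\|w\|\le C\|w\|^2+C(K^7\eps^\gamma)^2,
\]
and Gronwall's lemma gives $\|w\|\le CK^7\eps^\gamma$. Together with \eqref{direct} and \eqref{rho},
\begin{equation}\label{final}
\|x-a+y\|=\|w+\rho+y\|\le CK^7\eps^\gamma\qquad\text{on }[0,T_1].
\end{equation}

\noindent\emph{Step 4: $T_0$ is admissible.}
For small $\eps$, Lemma \ref{lemma:a}, \eqref{zbound} and \eqref{final} show that on every admissible interval
\[
\|v\|\le\|a\|+\|z\|+\|x-a+y\|\le C_aK+\tfrac12 .
\]
Let $T^*$ be the supremum of the admissible times. As $v$ is bounded on $[0,T^*)$, it exists beyond $T^*$, and $\|v(T^*)\|\le C_aK+\frac12$. By continuity this forces $T^*=T_0$, and $T_0$ is admissible. Now \eqref{error} and \eqref{final} with $T_1=T_0$ prove the theorem.
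\end{proof}

\begin{remark}[Optimality]
Up to the loss in $\kappa$, the order $\min\{3,1+4H\}$ cannot be improved. Take $X=\mathbb{R}^2$, $L=\mathrm{diag}(0,-1)$, $A=0$ and $u_0=(\eps,0)$, and let a scalar fractional Brownian motion act on the second coordinate only. In both examples below $a(T)=(1+2T)^{-1/2}$, and $c$ denotes positive constants.
\begin{itemize}
\item[1)] For $\cF(u)=(-u_1^3,u_1^3)$ we have $x=a$ and $y(T_0)=\int_0^{T_0}e^{-(T_0-S)\eps^{-2}}a(S)^3\dd S\ge c\eps^2$. So the error is at least $c\eps^3$.
\item[2)] For $\cF(u)=(-u_1^3-u_1u_2^2,0)$ we have $y=0$ and $\partial_Tx=-x^3-xz^2$. Thus $0<x\le1$ and $\partial_T(x^{-2}-a^{-2})=2x^{-2}z^2\ge2z^2$. It follows that $a(T_0)-x(T_0)\ge c\min\{1,I\}$, where
\[
I=\int_0^{T_0}z(S)^2\dd S=\eps^{4H}\cdot\eps^2\int_0^{T_0\eps^{-2}}\psi_s(t)^2\dd t .
\]
The process $\psi_s$ differs by an exponentially decaying term from the stationary fractional Ornstein-Uhlenbeck process, which is ergodic \cite{CKM}. Hence $\eps^{-4H}I$ converges almost surely to a positive constant, and the error is at least $c\eps^{1+4H}$ with probability tending to $1$.
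\end{itemize}
\end{remark}

\appendix
\section{The probability of the set \texorpdfstring{$\tilde\Omega_\eps$}{Omega}}

The last two conditions in Definition \ref{def:Omega} only restrict the initial data. In \cite[Appendix B]{BN22} the first condition is studied by the factorization method, assuming that $L$ and $Q$ have a common eigenbasis. The familiar pathwise formula \eqref{WL} gives the required bound directly, without this assumption.

\begin{proposition}
For every $p>0$ there is a constant $C_p$ such that, for all $\eps\in(0,1]$, the first two conditions in Definition \ref{def:Omega} hold with probability at least $1-C_p\eps^p$.
\end{proposition}

\begin{proof}
Since $L\int_0^te^{\tau L}\dd\tau=e^{tL}-\mathrm{Id}$ and $LP_c=0$, formula \eqref{WL} yields
\[
P_sW_L(t)=e^{tL}P_sW(t)-\int_0^tLe^{(t-\tau)L}\big(W(t)-W(\tau)\big)\dd\tau .
\]
Let $\sigma=H-\kappa/4$ and take H\"older norms on $[0,T_0]$. For $0\le\tau\le t\le T_0\eps^{-2}$ we have $\|W(t)-W(\tau)\|\le\eps^{-\kappa/2}[B]_\sigma(t-\tau)^\sigma$. By \eqref{smoothing},
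\[
\|P_sW_L(t)\|\le C\eps^{-\kappa/2}[B]_\sigma\Big(t^\sigma e^{-\mu t}+\int_0^\infty r^{\sigma-1}e^{-\mu r/2}\dd r\Big)\le C\eps^{-\kappa/2}[B]_\sigma .
\]
So the two conditions hold unless $C[B]_\sigma>\eps^{-\kappa/2}$ or $\|B\|_{C^\beta}>\eps^{-\kappa}$. These two random variables have finite moments of all orders, which do not depend on $\eps$. Markov's inequality finishes the proof.
\end{proof}

\end{document}
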